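# A smooth, strictly convex Banach space with numerical index one and a rigid operator algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smooth, strictly convex closed subspace $X$ of $L_1[0,1]$, real or complex, and a character $\chi$ of the algebra $\mathcal L(X)$ such that
$$\|T\|=|\chi(T)|+\|T-\chi(T)I\|\qquad\text{for every }T\in\mathcal L(X).$$
In particular $X$ has numerical index one. This solves the problem of Kadets, Martín, Merí and Payá on whether such a space can be smooth or strictly convex. The real space is also a separable extremely non-complex space. Moreover, every separable smooth or strictly convex space is 1-complemented in a space of the same kind with numerical index one.

## 1. Introduction

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, with unit ball $B_X$ and unit sphere $S_X$. The numerical range of $T\in\mathcal L(X)$ is
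$$W(T)=\{x^*(Tx):x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\}.$$
The space has *numerical index one*, written $n(X)=1$, if $\sup|W(T)|=\|T\|$ for every $T$. Equivalently [7, Section 3], the identity is a spear operator:
$$\max_{|\theta|=1}\|I+\theta T\|=1+\|T\|\qquad(T\in\mathcal L(X)).\tag{1}$$
The space has the *Daugavet property* if $\|I+T\|=1+\|T\|$ for all rank-one $T$. A real space is *extremely non-complex* if $\|I+T^2\|=1+\|T^2\|$ for all $T$. In this introduction all spaces have dimension greater than one.

### Previous results

The standard spaces with numerical index one, such as $C(K)$ and $L_1(\mu)$, have unit balls with large faces. The main question of Kadets, Martín, Merí and Payá [6] is whether a Banach space with numerical index one can be smooth or strictly convex. They proved the following.

* Such a space has no weakly locally uniformly rotund points and is not Fréchet smooth. Its dual is neither smooth nor strictly convex.
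* Lushness, the principal sufficient condition for numerical index one, excludes both smoothness and strict convexity in real Banach spaces.
* Every separable strictly convex space embeds in a strictly convex, but *incomplete*, normed space with numerical index one.

(For smoothness alone and complex scalars, $L_1/H_0^1$ is an example, by the classical uniqueness of extremal functions in $H^\infty$.)

Dantas, Kaasik and Perreau [4] recently solved the companion problem for the Daugavet property. They renormed $L_1$ to be smooth and weakly midpoint locally uniformly rotund with the Daugavet property. That property concerns only rank-one operators, and it does not imply numerical index one, as $C([0,1],\ell_2)$ shows.

Extremely non-complex spaces were constructed by Koszmider, Martín and Merí [9, 10], answering a question of Godefroy. Their examples come from $C(K)$-spaces with few operators and are nonseparable. Langemets [12] showed that every extremely non-complex space has the Daugavet property.

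### New results

**Theorem A.** *Over either scalar field there are an infinite-dimensional closed subspace $X$ of $L_1[0,1]$ and a unital algebra homomorphism $\chi:\mathcal L(X)\to\mathbb K$, vanishing on compact operators, such that:*

1. *$\|T\|=|\chi(T)|+\|T-\chi(T)I\|$ for every $T\in\mathcal L(X)$;*
2. *$X$ is smooth and strictly convex. It is even midpoint locally uniformly rotund and uniformly rotund in every direction.*

Thus $\mathcal L(X)=\mathbb KI\oplus_1\ker\chi$ is isometrically the $\ell_1$-unitization of a closed ideal.

**Corollary B.** *For this space $X$ and every $T\in\mathcal L(X)$:*

1. *The closed convex hull of $W(T)$ is the disc (the interval, in the real case) with centre $\chi(T)$ and radius $\|T-\chi(T)I\|$. In particular $n(X)=1$. Also $n(X^*)=1$.*
2. *$\|I+T\|=1+\|T\|$ if and only if $\chi(T)\ge0$. Hence $X$ has the Daugavet property, and the real space $X$ is separable and extremely non-complex.*
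3. *$\|T-\chi(T)I\|\le\|T\|-\inf_{x\in S_X}\|Tx\|$. Hence every linear isometry of $X$ into itself is a scalar multiple of $I$.*

**Theorem C.** *Every separable Banach space $Z\ne\{0\}$ is isometric to a 1-complemented subspace of a separable Banach space $X$ with numerical index one and the Daugavet property, where $X$ is smooth if $Z$ is smooth and strictly convex if $Z$ is strictly convex.*

To my knowledge, these are the first strictly convex Banach spaces with numerical index one and the first separable extremely non-complex space. I know of no earlier space with the operator structure in Theorem A(1).

### Method

The space is a variant of the Bourgain–Rosenthal construction [3], in the form used by Kadets and Werner [8] to obtain a Schur space with the Daugavet property. We add three arguments.

* Fast approximation in measure carries smoothness and strict convexity to the completion (Section 4).
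* An arbitrary operator acts on typical generators by a scalar, up to errors that are small in measure (Section 5).
* A concavity argument extracts from these local scalars a single scalar $\chi(T)$ (Section 6).

The proofs of Theorems A and C use only standard facts.

## 2. Three lemmas

We work on $\Omega=[0,1]^{\mathbb N}$ with product measure $\mathbb P$, which is isomorphic to $[0,1]$. Let $\mathbb E_n$ be conditional expectation on the first $n$ coordinates, so $\mathbb E_0=\mathbb E$.

Fix a separable Banach space $Z\ne\{0\}$. Theorem A will be the case $Z=\mathbb K$. For a measurable $x:\Omega\to Z$ write
$$|x|=\|x(\cdot)\|_Z,\qquad \|x\|=\mathbb E|x|,\qquad d(x)=\mathbb E\min(1,|x|).$$
The same notation applies to scalar functions. The metric $d(x-y)$ describes convergence in measure. The function $d$ is subadditive, $d(x)\le\|x\|$, and $d(cx)\le\max(1,|c|)\,d(x)$.

**Lemma 1.** *Let $A\subset L_1(Z)$ be uniformly integrable and let $\eta>0$. There is $\delta>0$ such that*
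$$\|a+s\|\ge\|a\|+\|s\|-\eta\qquad\text{whenever }a\in A,\ s\in L_1(Z),\ d(s)\le\delta.$$

*Proof.* We have $|a+s|\ge|a|+|s|-2\min(|a|,|s|)$. For $M\ge1$,
$$\min(|a|,|s|)\le(|a|-M)_++M\min(1,|s|).$$
Integrate, and choose first $M$ and then $\delta$. ∎

The next lemma is a version of the key lemma of [3], with a density requirement added.

**Lemma 2.** *For every $\eta>0$ there is a random variable $f$ with a strictly positive density on $\mathbb K$ such that*
$$\mathbb Ef=1,\qquad \mathbb E|f|\le1+\eta,\qquad d(f)\le\eta,$$
*and the following holds. If $f_j$ are independent copies of $f$ and $\varphi=\sum c_j(f_j-1)$ is a finite sum with $\|\varphi\|\le1$, then $d(\varphi-m)\le\eta$ for some scalar $m$ with $|m|\le3$.*

*Proof.* Let $0<\delta<1/9$ be small and put $p=1/(1-\delta)\in(1,3/2)$. Let $h\geq\delta$ satisfy $\mathbb P(h>t)=(\delta/t)^p$ for $t\ge\delta$. Then $\mathbb Eh=1$ and $d(h)\le\delta+\delta\log(1/\delta)$. In particular $\mathbb E|h-1|=2(1-d(h))\ge1$ for small $\delta$.

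Put $f=h+\delta\gamma$, where $\gamma$ is an independent standard $\mathbb K$-valued Gaussian. For small $\delta$, only the assertion about $\varphi$ needs proof. Write $f_j=h_j+\delta\gamma_j$ and $r=(\sum|c_j|^p)^{1/p}$. We may assume $r>0$.

We first bound $r$. Conditioning on $h_j$ gives $|c_j|\le1$. With independent random signs $\varepsilon_j$, symmetrization and conditioning give
$$\mathbb E\max_j|c_j(h_j-1)|\le\mathbb E\Big|\sum\varepsilon_jc_j(h_j-1)\Big|\le2\,\mathbb E\Big|\sum c_j(h_j-1)\Big|\le2.$$
Hence $\mathbb E\max_j|c_j|h_j\le3$. For $t\ge\delta r$, independence gives
$$\mathbb P(\max_j|c_j|h_j>t)\ge1-e^{-(\delta r/t)^p}\ge\tfrac12(\delta r/t)^p.$$
Integrating over $t\ge\delta r$ yields $3\ge r(1-\delta)/2$, so $r\le9$.

Consequently $\sum_j\mathbb P(|c_j|h_j>t)\le(9\delta/t)^p$ for all $t>0$. Outside a set of measure at most $9\delta$, the function $\varphi$ equals
$$\varphi'=\sum_j\big(c_jh_j\mathbf 1_{\{|c_j|h_j\le1\}}-c_j+\delta c_j\gamma_j\big),$$
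and
$$\operatorname{Var}\varphi'\le\int_0^12t(9\delta/t)^p\,dt+\delta^2r^2\le36\delta+81\delta^2\le45\delta.$$
With $m=\mathbb E\varphi'$ we get $d(\varphi-m)\le9\delta+\sqrt{45\delta}$, which is less than $\min(\eta,1/2)$ for small $\delta$. The sets $\{|\varphi-m|<1\}$ and $\{|\varphi|\le2\}$ then intersect, so $|m|\le3$. ∎

Let $L_0$ be the space of scalar measurable functions with the metric of convergence in measure. Call $(g,h)\in L_0\times L_0$ a *good pair* if both of the following hold:

* either $g=0$ a.e. or $g\ne0$ a.e.;
* either $g,h$ are linearly dependent or $\mathbb P\big(g\bar h\notin[0,\infty)\big)>0$.

A polynomial is *multi-affine* if it has degree at most one in each variable.

**Lemma 3.** *The good pairs form a $G_\delta$ subset of $L_0\times L_0$. If finitely many independent variables have strictly positive densities on $\mathbb K$, then any two multi-affine polynomials in them form a good pair.*

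*Proof.* The conditions "$g=0$" and "$g,h$ are dependent" define closed sets, hence $G_\delta$ sets. The conditions $\mathbb P(g\ne0)>1-1/k$ and $\mathbb P(g\bar h\notin[0,\infty))>0$ define open sets. Finite unions and countable intersections of $G_\delta$ sets are $G_\delta$. This proves the first assertion.

A nonzero polynomial vanishes only on a Lebesgue null set. Now let $g$ and $h\ne0$ be multi-affine polynomials with $g\bar h\ge0$ almost surely. Since the densities are positive, this inequality holds everywhere. On a coordinate line where $h$ is not identically zero, $g/h$ is a ratio of affine functions taking no negative value. It is therefore constant, since a nonconstant Möbius function omits at most one value in $\mathbb K$. Thus $g/h$ is constant on any open box on which $h\neq0$, and $g$ is a multiple of $h$. ∎

Fix open sets $U_1,U_2,\dots\subset L_0\times L_0$ whose intersection is the set of good pairs.

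## 3. The construction

Let $X_0=Z$ be the constant functions in $L_1(Z)$, and put $Y_0=\{0\}$ and $\delta_0=1$. At step $n\ge1$ we choose

* a vector $b_n\in S_{X_{n-1}}$;
* independent copies $f_{n,1},\dots,f_{n,N_n}$ of a variable from Lemma 2, depending only on the $n$-th coordinate;
* a number $0<\delta_n\le\delta_{n-1}/2$.

We put
$$F_n=\operatorname{span}\{f_{n,j}-1:j\le N_n\},\qquad e_{n,j}=(f_{n,j}-1)b_n,$$
$$Y_n=Y_{n-1}+F_nb_n,\qquad X_n=Z\oplus Y_n,\qquad \eta_n=\frac1{n(1+\dim Y_{n-1})}.$$

By independence, $\|\varphi b_n\|=\|\varphi\|$ and $\mathbb E_{n-1}(\varphi b_n)=0$ for $\varphi\in F_n$. The space $Y_n$ is finite-dimensional and consists of mean-zero functions. Hence $B_{X_n}\subset B_Z+2B_{Y_n}$ is uniformly integrable.

Let $G_n\subset L_1$ be the finite-dimensional space of multi-affine polynomials in the $f_{m,j}$ with $m\le n$. By induction, $z^*x\in G_n$ for all $z^*\in Z^*$ and $x\in X_n$.

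**Choice of $b_n$.** When $X_k$ has been built, fix a dense sequence $(x_{k,l})_l$ in its unit sphere. Fix in advance a map $n\mapsto(k(n),l(n))$ with $k(n)<n$ that takes every value $(k,l)$ infinitely often. Put $b_n=x_{k(n),l(n)}$.

**Choice of the variables.** We require:

**(a)** $\|f_{n,j}b_n\|\le1+1/n$ and $d(f_{n,j}b_n)\le1/n$.

**(b)** For every $\varphi\in2B_{F_n}$ there is a scalar $m$ with $|m|\le6$ and $d((\varphi-m)b_n)\le1/n$.

**(c)** For every $x\in B_{X_n}$ there is $x'\in B_{X_{n-1}}$ with $d(x-x')\le\delta_{n-1}/4$.

**(d)** $\big\|N_n^{-1}\sum_jc_je_{n,j}\big\|\le\eta_n$ whenever all $|c_j|\le1$.

Conditions (a)–(c) hold for every $N_n$ if the parameter in Lemma 2 is small enough. Indeed, $d(gb_n)\le\mathbb P(|b_n|>M)+Md(g)$ for $M\geq1$, so $d(gb_n)\to0$ as $d(g)\to0$. This gives (a) and (b), with any desired tolerance in place of $1/n$.

For (c), write $x=a+\varphi b_n$, where $a=\mathbb E_{n-1}x\in B_{X_{n-1}}$ and $\|\varphi\|\le2$. With $m$ as in (b), the vector $a'=a+mb_n$ lies in the uniformly integrable set $7B_{X_{n-1}}$. We can make $d(x-a')$ arbitrarily small, uniformly in $x$ and $N_n$. By Lemma 1 we can thus ensure both $d(x-a')\le\delta_{n-1}/8$ and $\|a'\|\le1+\delta_{n-1}/8$. Take $x'=a'/\max(1,\|a'\|)$.

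Once the distribution of $f$ is fixed, (d) holds for large $N_n$. Approximate $f-1$ in $L_1$, within $\eta_n/2$, by a bounded mean-zero function $g$ of $f$. The left side of (d) is then at most $\eta_n/2+\|g\|_2N_n^{-1/2}$.

**Choice of $\delta_n$.** We take it so small that:

**(e)** $\|a+s\|\ge\|a\|+\|s\|-\eta_n$ whenever $a\in B_{X_n}$, $s\in L_1(Z)$ and $d(s)\le N_n\delta_n$.

**(f)** If $g,h\in L_0$ are both within $d$-distance $\delta_n$ of $B_{G_n}$, then $(g,h)\in U_n$.

Lemma 1 gives (e). Condition (f) is possible because $B_{G_n}\times B_{G_n}$ is a compact subset of $U_n$, by Lemma 3.

Finally, let $X$ be the norm closure of $\bigcup_nX_n$. It is separable and infinite-dimensional, and $\mathbb E_0$ is a norm-one projection of $X$ onto $Z$. Every point of $S_X$ is the norm limit of a subsequence of $(b_n)$.

**Lemma 4.** *For every $x\in B_X$ and every $n$ there is $x_n\in B_{X_n}$ with $d(x-x_n)\le\delta_n$. If $Z=\mathbb K$, then $B_X$ is compact in measure.*

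*Proof.* Iterating (c) approximates each element of $\bigcup_mB_{X_m}$ by an element of $B_{X_n}$, with $d$-error at most $\sum_{k\ge n}\delta_k/4\le\delta_n/2$. So the first assertion holds for every $x$ in the closure $K$ of $B_X$ in measure.

If $Z=\mathbb K$, each $B_{X_n}$ is compact. Thus $K$ is closed and totally bounded in the complete space $L_0$, hence compact. Let $x\in K$. Fatou's lemma gives $\|x\|\le\liminf\|x_n\|\le1$, and (e) gives
$$\|x\|\ge\|x_n\|+\|x-x_n\|-\eta_n.$$
Hence $x_n\to x$ in norm, and $K=B_X$. ∎

## 4. Smoothness and convexity

Lemma 4 and (f) show that
$$(z^*x,z^*y)\text{ is a good pair for all }x,y\in B_X,\ z^*\in B_{Z^*}.\tag{2}$$
Let $x\in S_X$. Since $Z$ is separable, some $z^*\in B_{Z^*}$ makes $z^*x$ a nonzero element of $L_0$. By (2), $z^*x\ne0$ a.e. In particular $x(\omega)\ne0$ a.e.

**Smoothness.** Suppose $Z$ is smooth. For $x\in S_X$ and $y\in X$, the functions
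$$t^{-1}\big(|x+ty|+|x-ty|-2|x|\big)$$
tend to zero a.e. as $t\downarrow0$, and they are bounded by $2|y|$. Their integrals tend to zero, so $X$ is smooth.

**Strict convexity.** Suppose $Z$ is strictly convex, $x,y\in S_X$, and $\|x+y\|=2$. Then $|x+y|=|x|+|y|$ a.e., so $y=tx$ for a positive measurable function $t$. Choose $z^*\in B_{Z^*}$ with $z^*x\ne0$ a.e. Since $z^*x\,\overline{z^*y}\ge0$, statement (2) shows that $z^*y$ is a constant multiple of $z^*x$. Thus $t$ is constant, and $x=y$.

**The stronger properties for $Z=\mathbb K$.** These follow from compactness in measure, which Baudier [1] used in a similar way to obtain asymptotic midpoint uniform convexity.

Midpoint local uniform rotundity means that $x\in S_X$ and $\|x\pm y_k\|\to1$ imply $\|y_k\|\to0$. Any subsequence of $(y_k)$ has a further subsequence along which $y_k\to y\in X$ in measure and $\|y_k-y\|\to s$. By Lemma 1, $\|x\pm y\|+s=1$. The triangle inequality gives $s=0$, and strict convexity gives $y=0$.

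Uniform rotundity in every direction means that $x_k\in S_X$ and $\|x_k\pm y\|\to1$ imply $y=0$. Pass to a subsequence with $x_k\to x\in X$ in measure and $\|x_k-x\|\to s$. Lemma 1 gives $\|x\pm y\|+s=1=\|x\|+s$. Strict convexity gives $y=0$.

This proves Theorem A(2).

## 5. The action of an arbitrary operator

A *family* will mean a bounded indexed family of vectors together with an ultrafilter on its index set. All its limits are taken along that ultrafilter. A *peak family* is a family in $S_X$ that tends to zero in measure.

**Proposition 5.** *For every $u\in S_X$ there are a peak family $(v_i)$ converging weakly to $u$ and a linear functional $\mu_u$ on $\mathcal L(X)$ with the following property. For each $T\in\mathcal L(X)$ there are bounded vectors $z_i\in Z$, tending weakly to zero, such that*
$$Tv_i-z_i\longrightarrow Tu-\mu_u(T)u\quad\text{in measure}.\tag{3}$$
*Moreover, $\mu_u(I)=1$, $\mu_u$ vanishes on compact operators, and*
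$$\|T\|\ge\|Tu-\mu_u(T)u\|+|\mu_u(T)|.\tag{4}$$

*Proof.* Choose an infinite set $J\subset\mathbb N$ along which $b_n\to u$. Our indices are the pairs $(n,j)$ with $n\in J$ and $j\le N_n$. The sets $A$ of indices satisfying
$$\lim_{n\in J}\frac{\#\{j:(n,j)\in A\}}{N_n}=1$$
form a proper filter. Fix an ultrafilter containing it. Then $n\to\infty$ along the ultrafilter. By Markov's inequality, nonnegative numbers $t_{n,j}$ tend to zero along it whenever $N_n^{-1}\sum_jt_{n,j}\to0$.

Put $v_{n,j}=f_{n,j}b_n=b_n+e_{n,j}$. For $x^*\in X^*$, condition (d) gives
$$N_n^{-1}\sum_j|x^*(e_{n,j})|\le\eta_n\|x^*\|.$$
Hence $v_{n,j}\to u$ weakly. By (a) and $\mathbb Ef_{n,j}=1$, we also have $v_{n,j}\to0$ in measure and $\|v_{n,j}\|\to1$. Normalizing these vectors changes none of the limits below, and gives the peak family.

To prove (3), assume $\|T\|\le1/3$, so that $Te_{n,j}\in B_X$. By Lemma 4 choose $w_{n,j}\in B_{X_n}$ with $d(Te_{n,j}-w_{n,j})\le\delta_n$. Given scalars $|c_j|\le1$, apply (e) to
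$$a=N_n^{-1}\sum_jc_jw_{n,j},\qquad s=N_n^{-1}\sum_jc_j(Te_{n,j}-w_{n,j}).$$
Since $\|a+s\|\le\eta_n$ by (d), we obtain
$$\Big\|N_n^{-1}\sum_jc_jw_{n,j}\Big\|\le2\eta_n.\tag{5}$$

Decompose $w_{n,j}=z_{n,j}+y_{n,j}+\varphi_{n,j}b_n$, where
$$z_{n,j}=\mathbb E_0w_{n,j}\in B_Z,\qquad y_{n,j}=(\mathbb E_{n-1}-\mathbb E_0)w_{n,j}\in Y_{n-1},\qquad\varphi_{n,j}\in2B_{F_n}.$$
We treat the three terms in turn.

* Applying $\mathbb E_0$ in (5) gives $N_n^{-1}\sum_j|z^*(z_{n,j})|\le2\eta_n\|z^*\|$. Thus $z_{n,j}\to0$ weakly.
* Applying $\mathbb E_{n-1}-\mathbb E_0$ gives $N_n^{-1}\sum_j|y^*(y_{n,j})|\le4\eta_n\|y^*\|$ for $y^*\in Y_{n-1}^*$. Sum this over the coordinate functionals of an Auerbach basis of $Y_{n-1}$. We get $N_n^{-1}\sum_j\|y_{n,j}\|\le4\eta_n\dim Y_{n-1}\le4/n$. Thus $y_{n,j}\to0$ in norm.
* By (b), there are scalars $|m_{n,j}|\le6$ with $(\varphi_{n,j}-m_{n,j})b_n\to0$ in measure.

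Put $\mu=-\lim m_{n,j}$. Then $Te_{n,j}-z_{n,j}\to-\mu u$ in measure. This is (3) with $\mu_u(T)=\mu$.

The scalar in (3) is unique. If $(z_i,\mu)$ and $(z_i',\mu')$ both work, then $z_i-z_i'\to(\mu-\mu')u$ in measure. By uniform integrability this convergence holds in norm. The left side is weakly null, so $\mu=\mu'$. It follows that $\mu_u$ is linear. Since $v_i\to0$ in measure, $\mu_u(I)=1$. If $T$ is compact, then $Tv_i\to Tu$ in norm, so $\mu_u(T)=0$.

Finally, write $Tv_i=(Tu-\mu u+z_i)+s_i$ with $\mu=\mu_u(T)$. Then $s_i\to0$ in measure, while $s_i\to\mu u$ weakly. Lemma 1 and weak lower semicontinuity of the norm give
$$\|T\|\ge\lim\|Tv_i\|=\lim\|Tu-\mu u+z_i\|+\lim\|s_i\|\ge\|Tu-\mu u\|+|\mu|.\qquad∎$$

**Proof of Theorem C.** Let $T\in\mathcal L(X)$, $u\in S_X$ and $\mu=\mu_u(T)$. Choose $|\theta|=1$ with $\theta\mu=|\mu|$. Applying (4) to $I+\theta T$ gives
$$\|I+\theta T\|\ge\|Tu-\mu u\|+1+|\mu|\ge1+\|Tu\|.$$
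Taking the supremum over $u$ proves (1). If $T$ is compact, then $\mu=0$ and we may take $\theta=1$, which gives the Daugavet property. The other assertions were proved in Sections 3 and 4. ∎

## 6. The character

From now on $Z=\mathbb K$. Weakly null scalars tend to zero, so (3) becomes
$$Tv_i\longrightarrow Tu-\mu_u(T)u\quad\text{in measure}.\tag{6}$$
Our aim is to replace $\mu_u(T)$ in (4) by a scalar independent of $u$.

### 6.1. Singular mass

By Lemma 4, every family $\mathbf w=(w_i)$ in $X$ has a limit $w\in X$ in measure. Define its *singular mass* by
$$\sigma(\mathbf w)=\lim_i\|w_i-w\|.$$
Lemma 1 gives
$$\lim_i\|a+w_i\|=\|a+w\|+\sigma(\mathbf w)\qquad(a\in X).\tag{7}$$
For a fixed ultrafilter, $\sigma$ is a seminorm and $\sigma(\mathbf w)\le\lim\|w_i\|$. In particular, perturbations tending to zero in norm do not change it.

We shall iterate limits, as in the convolution of types of Krivine and Maurey [11]. Let $\mathbf w^i=(w^i_k)_k$ be uniformly bounded families, and let an ultrafilter on the indices $i$ be given. Their *concatenation* $\mathbf w$ is the family $(w^i_k)_{(i,k)}$, with the ultrafilter for which $\lim_{(i,k)}=\lim_i\lim_k$.

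Let $a_i$ be the limit in measure of $\mathbf w^i$, and let $a$ be that of $(a_i)$. Then $\mathbf w$ tends to $a$ in measure. Applying (7) to the inner limit of $\|w^i_k-a\|$ gives
$$\sigma(\mathbf w)=\sigma\big((a_i)\big)+\lim_i\sigma(\mathbf w^i).\tag{8}$$

### 6.2. Labels and costs

Fix operators $T_1,\dots,T_q$. For $\nu\in\mathbb K^q$ write $|\nu|_1=\sum_l|\nu_l|$. For a peak family $\mathbf u=(u_i)$ put
$$\Sigma(\mathbf u,\nu)=\sum_{l=1}^q\sigma\Big(\big((T_l-\nu_lI)u_i\big)_i\Big).$$
This is a 1-Lipschitz function of $\nu$. Define the *label* and the *cost* of $\mathbf u$ by
$$\lambda(\mathbf u)=\big(\lim_i\mu_{u_i}(T_l)\big)_{l\le q},\qquad c(\mathbf u)=\Sigma(\mathbf u,\lambda(\mathbf u)).$$
By (4), $|\mu_u(T)|\le\|T\|$. Hence $0\le c(\mathbf u)\le C$, where $C=2\sum_l\|T_l\|$.

We need two operations on peak families.

**Lifting.** For each $i$, let $(v_{i,k})_k$ be the family given by Proposition 5 for $u_i$. Let $\mathbf u^+$ be their concatenation. It is a peak family, and it converges weakly to $x$ if $\mathbf u$ does. Write $\lambda=\lambda(\mathbf u)$ and put
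$$\rho(\mathbf u,\nu)=\sum_l\lim_i\lim_k\big\|(T_l-\nu_lI)v_{i,k}-(T_l-\lambda_lI)u_i\big\|.$$

By (6), the limit in measure of $(T_l-\nu_lI)v_{i,k}$ with respect to $k$ is $T_lu_i-\mu_{u_i}(T_l)u_i$. This differs from $(T_l-\lambda_lI)u_i$ by a family tending to zero in norm. Therefore (8) gives
$$\Sigma(\mathbf u^+,\nu)=c(\mathbf u)+\rho(\mathbf u,\nu).\tag{9}$$
The vector inside the norm defining $\rho$ converges weakly in $k$ to $(\lambda_l-\nu_l)u_i$. Hence
$$\rho(\mathbf u,\nu)\ge|\lambda(\mathbf u)-\nu|_1.\tag{10}$$

**Mixing.** Given peak families $\mathbf u$ and $\mathbf u'$, consider the vectors $(u_i+u'_k)/2$ with the iterated limit $\lim_i\lim_k$. They tend to zero in measure, and their norms tend to one by (7). Normalize them, replacing zero vectors by any unit vector. This gives a peak family $\mathbf w$, and (8) gives
$$\Sigma(\mathbf w,\nu)=\tfrac12\Sigma(\mathbf u,\nu)+\tfrac12\Sigma(\mathbf u',\nu)\qquad(\nu\in\mathbb K^q).\tag{11}$$
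If $\mathbf u,\mathbf u'$ have weak limits $x,x'$, then $\mathbf w$ has weak limit $(x+x')/2$.

### 6.3. Families of maximal cost

Let $D\subset B_X$ be the set of weak limits of peak families. It contains $S_X$ by Proposition 5, and it is closed under midpoints by mixing. So it contains $tx$ for every $x\in S_X$ and every dyadic rational $t\in[-1,1]$. For $x\in D$ define
$$\Phi(x)=\sup\{c(\mathbf u):\mathbf u\text{ is a peak family with weak limit }x\}\in[0,C].$$

This supremum is attained. Take such families $\mathbf u^m$ with $c(\mathbf u^m)\to\Phi(x)$, and concatenate them along a free ultrafilter on $\mathbb N$. The resulting peak family $\mathbf u$ has weak limit $x$ and label $\lambda=\lim_m\lambda(\mathbf u^m)$. By (8) and the Lipschitz property,
$$c(\mathbf u)\ge\lim_m\Sigma(\mathbf u^m,\lambda)=\lim_mc(\mathbf u^m)=\Phi(x).$$
Call a family attaining the supremum *optimal at $x$*.

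Let $\mathbf u,\mathbf u'$ be optimal at $x,x'$. Mix $\mathbf u^+$ and $(\mathbf u')^+$, and let $\nu$ be the label of the result. Its cost is at most $\Phi((x+x')/2)$. Thus (9), (10) and (11) give
$$|\lambda(\mathbf u)-\lambda(\mathbf u')|_1\le\rho(\mathbf u,\nu)+\rho(\mathbf u',\nu)\le2\Phi\Big(\frac{x+x'}2\Big)-\Phi(x)-\Phi(x').\tag{12}$$

In particular $\Phi$ is midpoint concave. Taking $x=x'$ shows that all families optimal at $x$ have the same label, which we denote by $\Lambda(x)$. Taking $\mathbf u=\mathbf u'$ gives $\rho(\mathbf u,\nu)=0$, and then $\nu=\lambda(\mathbf u)$ by (10). Therefore
$$\rho(\mathbf u,\Lambda(x))=0\quad\text{whenever }\mathbf u\text{ is optimal at }x.\tag{13}$$

**Lemma 6.** *$\Lambda(tx)=\Lambda(0)$ for every $x\in S_X$ and every dyadic $t\in(0,1)$.*

*Proof.* Let $h=2^{-m}$ be so small that $t=2Mh$ for an integer $M$. Put
$$\Delta_j=\Phi((j+1)hx)-\Phi(jhx)\qquad(-1/h\le j<1/h).$$
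By midpoint concavity, $\Delta_j$ is nonincreasing in $j$. The $1/h$ increments on $[-1,0]$ have sum at most $C$, so $\Delta_0\le Ch$. The $(1-t)/h$ increments on $[t,1]$ have sum at least $-C$, so $\Delta_{2M-1}\ge-Ch/(1-t)$.

Apply (12) to the points $2rhx$ and $(2r+2)hx$, and sum over $r$:
$$|\Lambda(tx)-\Lambda(0)|_1\le\sum_{r=0}^{M-1}(\Delta_{2r}-\Delta_{2r+1})\le\Delta_0-\Delta_{2M-1}\le Ch+\frac{Ch}{1-t}.$$
Let $h\to0$. ∎

### 6.4. Proof of Theorem A

Put $\lambda=\Lambda(0)$. Fix $l\le q$, $\alpha\in\mathbb K$, $x\in S_X$ and a dyadic $t\in(0,1)$. Let $(u_i)$ be optimal at $tx$. By Lemma 6 its label is $\lambda$. Inequality (4), applied to $T_l-\alpha I$ and $u_i$, reads
$$\|T_l-\alpha I\|\ge\|T_lu_i-\mu_{u_i}(T_l)u_i\|+|\mu_{u_i}(T_l)-\alpha|.$$
Since $u_i\to tx$ weakly, the limit of the right side is at least $t\|(T_l-\lambda_lI)x\|+|\lambda_l-\alpha|$. Take the supremum over $t$ and $x$. Together with the triangle inequality, this gives
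$$\|T_l-\alpha I\|=\|T_l-\lambda_lI\|+|\lambda_l-\alpha|\qquad(\alpha\in\mathbb K).\tag{14}$$

Thus $\lambda_l$ is the unique minimizer of $\alpha\mapsto\|T_l-\alpha I\|$. It depends only on $T_l$, and not on the other operators in the tuple. Denote it by $\chi(T_l)$. Taking $\alpha=0$ in (14) gives the norm identity in Theorem A(1). Each $\chi(T)$ is a limit of numbers $\mu_u(T)$, so $\chi(I)=1$ and $\chi$ vanishes on compact operators.

It remains to show that $\chi$ is linear and multiplicative. Let $\mathbf u$ be optimal at $0$. By (13),
$$\lim_i\lim_k\big\|(T_l-\chi(T_l)I)(v_{i,k}-u_i)\big\|=0\qquad(l\le q).$$
By (7), $\lim_k\|v_{i,k}-u_i\|=2$. Hence for *every* finite tuple $T_1,\dots,T_q$ there is a sequence $y_m\in S_X$ such that
$$\|T_ly_m-\chi(T_l)y_m\|\longrightarrow0\qquad(l\le q).\tag{15}$$

Apply this to the tuple $(S,T,\alpha S+T,ST)$. Its first two entries give
$$(\alpha S+T)y_m-(\alpha\chi(S)+\chi(T))y_m\to0,\qquad STy_m-\chi(S)\chi(T)y_m\to0.$$
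Comparison with the last two entries yields $\chi(\alpha S+T)=\alpha\chi(S)+\chi(T)$ and $\chi(ST)=\chi(S)\chi(T)$. This completes the proof of Theorem A. ∎

## 7. Proof of Corollary B

Put $R=T-\chi(T)I$.

**(1)** For $|\theta|=1$, the classical derivative formula for the numerical range [2] and Theorem A give
$$\sup\operatorname{Re}\big(\theta W(T)\big)=\lim_{t\downarrow0}\frac{\|I+t\theta T\|-1}{t}=\operatorname{Re}(\theta\chi(T))+\|R\|.$$
This is the support function of the stated disc or interval. So $\sup|W(T)|=|\chi(T)|+\|R\|=\|T\|$.

For the dual we use two published facts. A subspace of $L_1$ whose unit ball is closed in measure is $L$-embedded [5, Section IV.3]. An $L$-embedded space has the same numerical index as its dual [7, Section 6.3]. Lemma 4 now gives $n(X^*)=1$.

**(2)** We have $\|I+T\|=|1+\chi(T)|+\|R\|$, while $1+\|T\|=1+|\chi(T)|+\|R\|$. These agree exactly when $\chi(T)\ge0$. This applies to every compact operator. In the real case it also applies to every square, because $\chi(T^2)=\chi(T)^2$.

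**(3)** By (15), $|\chi(T)|\ge\inf_{x\in S_X}\|Tx\|$. Now use $\|R\|=\|T\|-|\chi(T)|$. ∎
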